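\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{cons}{Construction}
\newtheorem{eg}{Example}
\newcommand{\Z}{\mathbb{Z}}

\title{On existence and construction of round-robin schedules balanced for carry-over effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns round-robin schedules in which each team passes a carry-over effect to each other team exactly once. It is shown that such a schedule exists for every sufficiently large even number $n$ of teams, and hence that the minimum carry-over effects value is $n(n-1)$ for these~$n$. This extends the results of Russell (1980), for powers of~$2$, and of Anderson (1999), for $n=20$ and $n=22$.
\end{abstract}

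\noindent\textit{MSC:} Primary 05B30; secondary 05C70, 62K10, 90B35.\\
\textit{Keywords:} carry-over effect, circular design, one-factorization, round-robin tournament, starter.

\section{Introduction}

The balancing of carry-over effects is a long-standing problem in the design of tournaments. If a team meets $i$ in one round and $j$ in the next, then $j$ may gain or lose by what happened against~$i$. One would like this to occur once for each ordered pair $(i,j)$, with the rounds read cyclically.

Russell (1980) posed the problem and constructed balanced schedules when the number $n$ of teams is a power of~$2$. He conjectured that there are no others. Anderson (1999) disproved this by finding suitable starters for $n=20$ and $n=22$. Keedwell (2000) described the connection with cyclic neofields having property~D. To our knowledge, the powers of~$2$ are the only infinite family of orders for which balance has been established.

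For other orders, attention has centred on minimizing Russell's carry-over effects value. Heuristics were given by Miyashiro and Matsui (2006) and, for a weighted version, by Guedes and Ribeiro (2011); see also the bibliography of Kendall et al.\ (2010). Lambrechts et al.\ (2018) proved that the usual circle method gives the largest possible value.

Bailey et al.\ (2014) studied circular repeated-measurements designs whose parameters exclude balance. Their uniform designs are developed from one sequence, so that the carry-over counts depend only on its successive differences, counted in classes. They obtain the sequence by making a local substitution in a very regular one and recording which differences are lost and gained. They do not consider tournaments, where each period must also be a pairing of the subjects.

In this paper we consider Russell's problem, and show that a balanced schedule exists for every sufficiently large even~$n$. We too start from a regular sequence, that of the circle method. We keep about a third of its entries, and replace the rest by local substitutions whose differences fall into classes $\{\sigma,-\sigma\}$. A second kind of substitution, which exchanges one pair of differences for any other suitable pair with the same sum, turns approximate balance into exact balance.

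The formulation by starters is Anderson's. The last stage of the proof follows the absorbing method of R\"odl et al.\ (2006), in the distributive form of Montgomery (2019). M\"uyesser and Pokrovskiy (2022) developed this method in groups, and the device of pairing elements with their inverses to deal with a sum condition is modelled on their work. The reweighting in Section~\ref{pack} is in the spirit of the regularity boosting of Glock et al.\ (2023). We obtain no useful bound on the least order from which the result holds, and we do not decide the small open cases.

\section{Schedules and designs}

Let $n\geq4$ be even, and put $q=n-1$. A \emph{schedule} $\mathcal D$ divides the $n$ teams into pairs in each round $a\in\Z_q$, in such a way that every two teams meet once. Write $\mathcal D(a,t)$ for the opponent of team $t$ in round~$a$. If teams are regarded as subjects, rounds as periods and opponents as treatments, then $\mathcal D$ is a circular repeated-measurements design.

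Let $c_{ij}$ be the number of pairs $(a,t)$ with $\mathcal D(a,t)=i$ and $\mathcal D(a+1,t)=j$. Then
\begin{equation}\label{total}
c_{ii}=0,\qquad \sum_{i\ne j}c_{ij}=n(n-1).
\end{equation}
Following Russell (1980), we say that
\begin{itemize}
\item[(i)] $\mathcal D$ is \emph{balanced} if $c_{ij}=1$ whenever $i\neq j$;
\item[(ii)] the \emph{carry-over effects value} of $\mathcal D$ is $\sum_{i,j}c_{ij}^2$.
\end{itemize}

The non-zero elements $1,\dots,q-1$ of $\Z_q$ will be called \emph{positions}. Positions $t$ and $t+1$ are \emph{adjacent} for $1\le t\le q-2$. For $c\in\Z_q$, let $|c|$ be the least absolute value of an integer representing~$c$. Division by $2$ is always performed in~$\Z_q$.

The \emph{length} of a pair $\{t,t'\}$ of positions is the class $\pm(t-t')$. A \emph{partial starter} is a set of disjoint pairs with distinct lengths. It is a \emph{starter} if it covers all positions. For a covered position $t$, let $\mu(t)$ be its partner and put $\nu(t)=t+\mu(t)$. If the adjacent positions $t$ and $t+1$ are both covered, then $\nu(t+1)-\nu(t)$ is the \emph{step} at~$t$.

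\begin{defn}
A partial starter is \emph{admissible} if its steps are distinct and none is equal to $1$ or~$2$. A length is \emph{free} if it has not been used. The \emph{free steps} are the unused elements of $\Z_q\setminus\{1,2\}$.
\end{defn}

\section{Existence conditions}

\begin{cons}\label{develop}
Given a starter, label the teams by $\Z_q\cup\{\infty\}$. In round~$a$, let $a$ play $\infty$, and let $t+a$ play $\mu(t)+a$ for each position~$t$.
\end{cons}

\begin{pr}\label{starter}
If the starter is admissible, then Construction~\ref{develop} gives a balanced schedule.
\end{pr}

\begin{proof}
Every length occurs once, so every two teams meet once. For $1\le t\le q-2$, team $t+1+a$ meets $\mu(t+1)+a$ in round $a$ and $\mu(t)+a+1$ in round $a+1$. The second opponent minus the first is $2-\sigma$, where $\sigma$ is the step at~$t$. The $q-2$ steps exhaust $\Z_q\setminus\{1,2\}$. As $t$ and $a$ vary, we therefore get every ordered pair in $\Z_q$ with difference other than $0$ and $1$ exactly once.

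Team $\infty$ supplies the pairs $(a,a+1)$. Team $a$ supplies $(\infty,\mu(-1)+a+1)$, and team $a+1$ supplies $(\mu(1)+a,\infty)$.
\end{proof}

\begin{eg}
For $n=8$, the starter $\{1,3\},\{2,6\},\{4,5\}$ has $\nu=(4,1,4,2,2,1)$. Its steps are $4,3,5,0,6$, so it is admissible.
\end{eg}

The circle method has $\mu(t)=-t$ for all $t$, so all its steps are zero. We shall use such pairs only at isolated positions. Call $x$ an \emph{open gap} of a partial starter if $x,\dots,x+3$ are positions, $\nu(x)=\nu(x+3)=0$, and $x+1$ and $x+2$ are uncovered.

\begin{cons}\label{cycle}
Let $x_1,\dots,x_r$ be distinct open gaps, with subscripts read modulo~$r$. The \emph{cycle} $(x_1,\dots,x_r)$ consists of the pairs $\{x_i+1,\,x_{i+1}+2\}$.
\end{cons}

When this cycle is added, the values of $\nu$ on $x_i,\dots,x_i+3$ become $0$, $x_i+x_{i+1}+3$, $x_{i-1}+x_i+3$, $0$. Hence it uses, for $1\le i\le r$,
\begin{equation}\label{uses}
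\text{the length }\pm(x_{i+1}-x_i+1)\quad\text{and the steps }\pm(x_i+x_{i+1}+3),\ \ x_{i-1}-x_{i+1}.
\end{equation}

By an \emph{element} we mean a member of $\Z_q$ regarded as a possible gap (Type~1), a length (Type~2), or a \emph{step pair} $\{\sigma,-\sigma\}$ with $\sigma\neq0$ (Type~3). When $r=4$, the steps in (\ref{uses}) fall into six step pairs. The cycle then uses the fourteen elements given by
\begin{equation}\label{block}
x_i;\qquad x_{i+1}-x_i+1;\qquad x_i+x_{i+1}+3,\quad x_1-x_3,\quad x_2-x_4 .
\end{equation}
Call $(x_1,\dots,x_4)\in\Z_q^4$ a \emph{block} if these elements are distinct.

The coefficient matrix of any two of the expressions (\ref{block}) has a $2\times2$ minor equal to $\pm1$ or $\pm2$. Since $q$ is odd, the two expressions are jointly uniformly distributed on $\Z_q^2$. In particular, two elements lie together in $O(q^2)$ blocks.

Put $(k_1,k_2,k_3)=(2,2,3)$. A \emph{unit} is a set with $k_j$ elements of Type~$j$ for each~$j$. A block has $2k_j$ elements of Type~$j$.

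\begin{lm}\label{count}
Suppose that an admissible partial starter has $\mu(1)=\mu(-1)+1$, and that its uncovered positions are precisely those inside $N$ open gaps. Then there are $N$ free lengths and $3N$ free steps, and the free steps have sum zero.
\end{lm}

\begin{proof}
There are $N$ pairs and $3N$ steps still to be determined, which gives the counts. Since $\nu$ vanishes at both ends of each open gap, the sum of the used steps telescopes to $\nu(-1)-\nu(1)=-3$. This is also the sum of $\Z_q\setminus\{1,2\}$.
\end{proof}

\section{Constructions}

In this section $\rho$ is a sufficiently small positive absolute constant, and $q$ tends to infinity through odd values. Constants implied by $O$ depend on neither $\rho$ nor~$q$. Put $L=\lfloor\sqrt q\rfloor$. Call $c\in\Z_q$, and the corresponding length or step pair, \emph{small} if $|c|\le3L$.

We first reserve some elements and build devices which can use up units of them. Next we cover all positions outside a family of open gaps. Finally we fill most of these gaps with blocks, and absorb what is left.

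\subsection{Preliminaries}

We use McDiarmid's (1989) inequality. If changing the $i$th of several independent random variables changes a function $F$ of them by at most $b_i$, then
\[
\Pr\bigl(|F-\mathrm EF|\geq t\bigr)\le2\exp\Bigl(-2t^2\Big/\sum b_i^2\Bigr).
\]
We also use the following two results. A \emph{fractional matching} of a hypergraph gives non-negative weights to the edges, with total at most $1$ at each vertex.

\begin{thm}[Kahn, 1996]\label{kahn}
For every $k$ and $\eta>0$ there is $\delta>0$ with the following property. Let $w$ be a fractional matching of a $k$-uniform hypergraph, and suppose that the edges containing any two given vertices have total weight at most~$\delta$. Then there is a matching with at least $(1-\eta)\sum_e w(e)$ edges.
\end{thm}

\begin{thm}[Montgomery, 2019]\label{template}
For every sufficiently large $m$ there is a bipartite graph of maximum degree at most $100$, with parts $X$ and $E\cup Z$, where $E\cap Z=\emptyset$, $|X|=3m$ and $|E|=|Z|=2m$, such that there is a perfect matching between $X$ and $E\cup Z'$ for every $Z'\subseteq Z$ of size~$m$.
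\end{thm}

A \emph{form} is an affine function over $\Z_q$ of at most $14$ variables. Its constant term is arbitrary, and its other coefficients lie in $\{0,\pm\frac12,\pm1,\pm\frac32,\pm2\}$. A non-constant form, or a non-constant sum or difference of two forms, takes any given value at a proportion $O(1/q)$ of all points. Thus
\begin{quote}
$(*)$\quad boundedly many such non-constant functions all avoid given sets of $O(\rho q)$ values, except at a proportion $O(\rho)$ of all points.
\end{quote}
Two forms are \emph{separated} if neither their sum nor their difference is a constant $c$ with $|c|\le L$.

\begin{lm}\label{random}
Divide $\{1,\dots,(q-1)/2\}$ into consecutive segments of size $L$, the last possibly shorter. One can choose a residue class modulo $3$ in each segment so that the set $A^*$, consisting of the chosen positions and their negatives, has the following property.

Let $\ell_1,\dots,\ell_s$ be pairwise separated non-constant forms, with $s\le2^{13}$, and let $I\subseteq\{1,\dots,s\}$. Then the proportion of points $\mathbf x$ for which $\{i:\ell_i(\mathbf x)\in A^*\}=I$ is
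\[
(1/3)^{|I|}(2/3)^{s-|I|}+o(1),
\]
uniformly in the forms.
\end{lm}

\begin{proof}
Choose the residue classes independently and uniformly. For all but a proportion $O(L/q)$ of the points $\mathbf x$, the numbers $|\ell_i(\mathbf x)|$ lie in different segments. So the expected proportion is as stated. Changing one choice changes the proportion by $O(L/q)$, and there are $O(q/L)$ choices. By McDiarmid's inequality, a deviation of $q^{-1/8}$ has probability at most $\exp(-\Omega(q^{1/4}))$. There are only $q^{O(1)}$ lists of forms.
\end{proof}

Fix such a set $A^*$. Let $A$ be obtained from it by deleting $\pm t$ whenever $t$ is among the first three or last three members of a segment. Then $A=-A$, and distinct members of $A$ are at distance at least~$3$. Let
\begin{itemize}
\item $Y$ be the set of gaps $x$ with $x,x+3\in A$;
\item $D$ be the set of lengths $\pm d$ with $d/2\notin A^*$;
\item $S$ be the set of all step pairs.
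\end{itemize}
The set $Y$ differs from $A^*$ in $o(q)$ members. The sizes of $Y$, $D$ and $S$ are $(k_j/6+o(1))q$ for $j=1,2,3$ respectively. No pair $\{t,-t\}$ with $t\in A$ has its length in~$D$.

\begin{lm}\label{fresh}
Let at most $16$ gaps, at most $16$ lengths and boundedly many steps be given by non-constant forms. Suppose that the forms for the gaps and the halves of the forms for the lengths are pairwise separated forms, and that the forms for the steps are distinct. Then the variables can be chosen so that the gaps are distinct members of $Y$, the lengths are distinct members of $D$, the steps are distinct, and all of them avoid given sets of $O(\rho q)$ values.
\end{lm}

\begin{proof}
By Lemma~\ref{random}, the gaps lie in $Y$ and the lengths in $D$ for a proportion at least $3^{-32}-o(1)$ of the choices. By $(*)$, the other conditions exclude a proportion $O(\rho)$.
\end{proof}

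Put $\kappa=(1/3)^4(2/3)^4$.

\begin{lm}\label{degree}
Let $z$ be a gap, or a length or step pair which is not small. There are $(12\kappa+o(1))q^3$ blocks which contain $z$ and have their other elements in $Y\cup D\cup S$.
\end{lm}

\begin{proof}
Set one of the expressions (\ref{block}) equal to a representative $c$ of $z$, and eliminate one variable. Consider the remaining gap forms and halved length forms. By cyclic symmetry there are four cases. In each, we list up to sign all sums and differences of two of these forms that are constant:
\[
\begin{array}{l|l}
\text{equation}&\text{constant sums and differences}\\\hline
x_1=c&\text{none}\\
x_2-x_1+1=c&c-1\\
x_1+x_2+3=c&c-3,\quad (c-2)/2,\quad (c-4)/2\\
x_1-x_3=c&c,\quad (c-2)/2,\quad (c+2)/2 .
\end{array}
\]
In the last three cases $|c|>3L$, so the forms are separated and Lemma~\ref{random} applies. Only $O(q^2)$ solutions fail to be blocks. Indeed, the only constant sums or differences of the remaining step forms are $\pm c$, in the last two cases.

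A gap can arise from four equations, each with $(3\kappa+o(1))q^3$ solutions. Allowing for signs, a length can arise from eight, each with $(3\kappa/2+o(1))q^3$ solutions, and a step pair from twelve, each with $(\kappa+o(1))q^3$ solutions.
\end{proof}

Call a member of $Y\cup D\cup S$ \emph{eligible} unless it is a small length, a small step pair, or a gap $x$ for which $2x$ or $2(x+3)$ is small. All but $o(q)$ members are eligible. Put $h=\lfloor\rho^{14}q\rfloor$.

\begin{lm}\label{reservoir}
There are an integer $m$, with $h\le m=O(\rho q)$, and a set $R$ of eligible elements, with $k_j(m+h)$ of Type~$j$, such that the following holds. Each $z$ as in Lemma~\ref{degree} lies in at least $\kappa\rho^{13}q^3$ blocks whose other elements are in~$R$.
\end{lm}

\begin{proof}
Select the members of $Y\cup D\cup S$ independently with probability~$\rho$. The number of blocks through $z$ with all other elements selected has mean $(12\kappa\rho^{13}+o(1))q^3$, and one selection affects it by $O(q^2)$. By McDiarmid's inequality, there is an outcome in which all these numbers are within $o(q^3)$ of their means, and $(\rho k_j/6+o(1))q$ elements of Type~$j$ are selected. Delete the ineligible elements, and $o(q)$ more to obtain the exact ratio $2:2:3$. This changes each count of blocks by $o(q^3)$.
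\end{proof}

Choose a set $E$ of eligible elements outside $R$, with $2k_jm$ of Type~$j$. Choose also a unit $U$ of eligible elements outside $R\cup E$. The members of $R\cup E\cup U$, and the steps in their step pairs, are called \emph{reserved}.

\begin{lm}\label{units}
There is a family $\mathcal W$ of $O(\rho q)$ units of reserved elements, with $U\in\mathcal W$, such that the following holds. If $R'\subseteq R$ has $k_jm$ elements of each Type~$j$, then $E\cup R'$ is a disjoint union of members of~$\mathcal W$.
\end{lm}

\begin{proof}
For each $j$, take the graph in Theorem~\ref{template} with parameter $k_jm$. Identify its set $E$ with the elements of Type~$j$ in our set $E$, and a subset of its set $Z$ with those in~$R$. Divide the vertices of the three sets $X$ into $3m$ groups, each containing $k_j$ vertices from the $j$th graph.

Let $\mathcal W$ consist of $U$ and all the units obtained by choosing distinct neighbours for the seven vertices of a group. Then $|\mathcal W|\le 3\cdot100^7m+1$. The three perfect matchings give the required partition.
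\end{proof}

\subsection{Absorbers}\label{abs}

We now begin to build an admissible partial starter. A position is \emph{occupied} once it has been covered or set aside. Unless they are specified explicitly, the choices in this subsection obey the following rules.
\begin{itemize}
\item[(a)] A newly occupied position is at distance at least $2$ from $0$, from all positions occupied at earlier choices, and from $\pm x$ and $\pm(x+3)$ for every reserved gap~$x$.
\item[(b)] New lengths and steps are free, distinct and not reserved. No new length is $\pm2x$ or $\pm2(x+3)$ for a reserved gap~$x$.
\item[(c)] Every new pair has non-zero sum.
\end{itemize}
We shall make $O(\rho q)$ choices of bounded size, so at any time these rules forbid $O(\rho q)$ values.

\begin{cons}\label{start}
Add the following pairs in turn, choosing $t$ and $y$ afresh each time by~$(*)$.
\begin{itemize}
\item[(i)] Add $\{-1,y\}$ and $\{1,y+1\}$, with lengths that are not small. This gives $\mu(1)=\mu(-1)+1$, and uses the step~$3$.
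\item[(ii)] For $1\le d\le3L$, add a pair $\{t,t+d\}$. For $d=1$ this uses the step $0$. Otherwise it uses no step.
\item[(iii)] For each small $\sigma\notin\{0,1,2,3\}$, add $\{t,y\}$ and $\{t+1,y+\sigma-1\}$, where $t$ and $t+1$ are the only adjacent positions among the four. This uses just the step~$\sigma$.
\end{itemize}
\end{cons}

From now on, no free length or free step is small.

\begin{defn}
An \emph{absorber} for a unit $W$ consists of a set of positions, called \emph{holes}, and two pairings. The \emph{old} pairing covers the holes and belongs to the partial starter. The \emph{new} pairing covers the holes and the four positions inside the gaps of~$W$. Both neighbours of each hole are covered, and are not holes. We require that, when the gaps of $W$ are open, replacing the old pairing by the new one changes the multisets of used lengths and steps precisely by adding the two lengths and six steps of~$W$.
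\end{defn}

We call this replacement \emph{switching} the absorber. The holes of all our absorbers will be at distance at least $4$ from one another, so different absorbers can be switched independently.

\begin{pr}\label{absorber}
The partial starter can be extended, subject to rules {\rm(a)--(c)}, so that it contains a separate absorber for each $W\in\mathcal W$.
\end{pr}

\begin{proof}
We treat the units in turn. Let $W$ have gaps $x$ and $x'$, lengths $\pm d$ and $\pm d'$, and steps $\sigma_1,\dots,\sigma_6$. Number the steps so that $\sigma_5+\sigma_6=0$. Note that $\sigma_1+\dots+\sigma_6=0$, and that none of $d,d',\sigma_1,\dots,\sigma_6$ is small. Whenever we choose a hole, we set aside its two neighbours.

\medskip\noindent\textit{Stage 1: the gaps and lengths.}
Put $p=x+1$ and $e=(1-d)/2$. For variables $a$ and $b$, let
\begin{gather*}
z_0=p,\quad z_1=p+a,\quad z_2=p+a+b,\quad z_3=p+a+b+d,\quad z_4=p+a+d+e,\\
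z_5=p+a+b+d+e,\quad z_6=p+b+d+e,\quad z_7=p+1 .
\end{gather*}
The successive differences are $a,\ b,\ d,\ e-b,\ b,\ -a,\ e-b$. Take $z_1,\dots,z_6$ as holes, with old pairs $z_1z_2$, $z_3z_4$, $z_5z_6$ and new pairs $z_0z_1$, $z_2z_3$, $z_4z_5$, $z_6z_7$. The new pairs have the same lengths as the old ones, together with $\pm d$.

The six holes are non-constant forms. Up to sign, their only constant differences are $d$, $e$ and $d+e$, each of absolute value greater than~$L$. The forms $a$, $b$ and $e-b$ are distinct up to sign. Do the same for $x'$ and $d'$, with two further variables.

Put $\alpha=z_0+z_1$ and $\beta=z_6+z_7$, and define $\alpha'$ and $\beta'$ likewise. These are translates of the four variables. Under the new pairing, the six steps in the two gaps are
\[
(\xi_1,\dots,\xi_6)=(\alpha,\ \alpha',\ \beta-\alpha,\ \beta'-\alpha',\ -\beta,\ -\beta').
\]
For $0\le j\le5$, put
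\[
\tau_j=(\xi_1+\dots+\xi_{j+1})-(\sigma_1+\dots+\sigma_j).
\]
Then $\tau_0=\xi_1$, $\tau_5=\sigma_6$, and
\begin{equation}\label{chain}
\tau_{j-1}+\xi_{j+1}=\sigma_j+\tau_j\qquad(1\le j\le5).
\end{equation}
Up to constants, $\tau_1,\dots,\tau_4$ are $\alpha+\alpha'$, $\beta+\alpha'$, $\beta+\beta'$ and $\beta'$. So $\xi_1,\dots,\xi_6,\tau_1,\dots,\tau_4$ are ten distinct non-constant forms.

By $(*)$, we can choose the variables so that the holes and old pairs obey the rules, and so that
\begin{itemize}
\item these ten forms give distinct, free, unreserved steps;
\item $s_j=\sigma_j-\tau_{j-1}$ is not small for $1\le j\le5$;
\item $\sigma_j+\tau_j$ is not small for $1\le j\le4$.
\end{itemize}
For $j=5$ we have $\sigma_j+\tau_j=0$.

\medskip\noindent\textit{Stage 2: the steps.}
For each $j\in\{1,\dots,5\}$, take new variables $c,u,v$, and put $w=v-s_j$. Take six holes $c\pm u$, $c\pm v$, $c\pm w$, with old pairs
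\[
\{c+u,c-v\},\qquad\{c+v,c-w\},\qquad\{c+w,c-u\}.
\]
The new pairs are their images under $t\mapsto2c-t$. They cover the same holes and have the same lengths. The hole $z=c+u$ has old partner $y=c-v$ and new partner $y'=y+s_j$. Pair its neighbours by putting
\[
\mu(z-1)=y+1-\tau_{j-1},\qquad \mu(z+1)=y-1+\xi_{j+1}.
\]
The steps at $z-1$ and $z$ are then $\tau_{j-1}$ and $\xi_{j+1}$ under the old pairing. By (\ref{chain}), they are $\sigma_j$ and $\tau_j$ under the new one.

We check that $(*)$ applies. All the new positions, lengths and sums are non-constant. Among the six holes and the two partners $\mu(z\pm1)$, the constant differences are, up to sign,
\[
s_j,\quad\tau_{j-1}-1,\quad\sigma_j-1,\quad\xi_{j+1}-1,\quad\tau_j-1,\quad\sigma_j+\tau_j-2 .
\]
The first five have absolute value at least~$4$. The last is the difference between the two partners, and has absolute value at least~$2$. Hence no unwanted coincidence or adjacency is forced.

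The five lengths are represented by $2v-s_j$ and by $u+v+\gamma$, where $\gamma$ is $0$, $-s_j$, $\tau_{j-1}-2$ or $2-\xi_{j+1}$. The differences between these four constants are, up to sign,
\[
s_j,\quad\tau_{j-1}-2,\quad\xi_{j+1}-2,\quad\sigma_j-2,\quad\tau_j-2,\quad\sigma_j+\tau_j-4 .
\]
None of them is zero. So $c$, $u$ and $v$ can be chosen according to the rules.

\medskip\noindent\textit{Stage 3: the other holes.}
Let $z$ be any hole whose neighbours are not yet covered. Let $y$ and $y'$ be its old and new partners. Its two pairs have different lengths, so $y\ne y'$ and $y+y'\neq2z$. For a new variable $f$, put
\[
\mu(z-1)=f,\qquad\mu(z+1)=y+y'-f .
\]
Under either pairing, the steps at $z-1$ and $z$ are $y-f+1$ and $y'-f+1$, in some order. These forms are distinct. The forms $z-1-f$ and $z+1-y-y'+f$ for the lengths are distinct up to sign, because $y+y'\ne2z$. By $(*)$, we can choose $f$ according to the rules, with the two partners distinct and not adjacent.

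\medskip
Now switch all the holes made for~$W$. The holes treated in Stage~3 keep their steps. Before the switch, the five holes $z$ of Stage~2 use $\xi_1,\dots,\xi_6,\tau_1,\dots,\tau_4$. After it, they use $\sigma_1,\dots,\sigma_6,\tau_1,\dots,\tau_4$, while the two gaps use $\xi_1,\dots,\xi_6$. Thus exactly the steps of $W$ are added. By Stages 1 and~2, exactly the lengths of $W$ are added.
\end{proof}

\subsection{Reduction to gaps}

All absorbers keep their old pairings until Section~\ref{opt}. Call an element \emph{available} if it is an open gap, a free length, or a step pair with both members free.

\begin{pr}\label{reduce}
The partial starter of Proposition~\ref{absorber} has an admissible extension such that
\begin{itemize}
\item[\rm(a)] every uncovered position lies inside an open gap;
\item[\rm(b)] the set of free steps is a union of step pairs;
\item[\rm(c)] every reserved element is available;
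\item[\rm(d)] the set of available elements differs from $Y\cup D\cup S$ in $O(\rho q)$ members.
\end{itemize}
\end{pr}

\begin{proof}
Add the pair $\{t,-t\}$ for each $t\in A$ such that the length $\pm2t$ is free and neither $t$ nor $-t$ is within distance $1$ of an occupied position. Call the positions in these pairs \emph{anchors}. No step is created. All but $O(\rho q)$ members of $A$ become anchors, including the ends of every reserved gap. By rule (c) of Section~\ref{abs}, the anchors are the only positions with $\nu=0$.

Conditions (c) and (d) now hold. We shall make $O(\rho q)$ further additions of bounded size, each avoiding the reserved elements, so they will continue to hold.

\medskip
We first obtain (a). Call an uncovered position \emph{loose} if it is not inside an open gap. The number of loose positions is even, and is $O(\rho q)$. If the interval between two successive anchors is not an open gap, then it begins and ends with distinct loose positions. There is also a loose position just before the first anchor, and one just after the last. Hence equally many loose positions follow an anchor as precede one, and none does both. We can therefore arrange the loose positions in ordered couples $(v,w)$ such that neither $v+1$ nor $w-1$ is an anchor.

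For each couple in turn, we find open gaps $x_1,x_2,x_3$ and add the pairs
\[
\{v,x_1+2\},\quad\{x_1+1,x_2+2\},\quad\{x_2+1,x_3+2\},\quad\{x_3+1,w\}.
\]
Let $e_0,e_1,e_2,e_3$ be their sums. The steps in the gap $x_i$ are $e_i$, $e_{i-1}-e_i$ and $-e_{i-1}$. The step $0$ is not free, so an admissible choice has every $e_i\neq0$. Thus the anchors remain the only positions with $\nu=0$.

The nine steps in the gaps have the distinct linear parts
\[
x_1+x_2,\ -x_2,\ -x_1;\qquad x_2+x_3,\ x_1-x_3,\ -x_1-x_2;\qquad x_3,\ x_2,\ -x_2-x_3 .
\]
Neighbours of $v$ and $w$ that are already covered give some of the further steps
\[
e_0-\nu(v-1),\quad\nu(v+1)-e_0,\quad e_3-\nu(w-1),\quad\nu(w+1)-e_3 ,
\]
with linear parts $x_1,-x_1,x_3,-x_3$. The second differs from $-e_0$, and the third from $e_3$, since $v+1$ and $w-1$ are not anchors.

If $w=v+1$, there is also the step $e_3-e_0$, with linear part $x_3-x_1$. If $w=v-1$, there is the step $e_0-e_3=x_1-x_3+2$, which differs from $e_1-e_2=x_1-x_3$. So the step forms are distinct in all cases. The gap forms and halved length forms have linear parts that are distinct up to sign. Lemma~\ref{fresh} gives an admissible choice, and we obtain~(a).

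\medskip
Next we make the number of open gaps even. If necessary, add one cycle $(x_1,x_2,x_3)$, which exists by (\ref{uses}) and Lemma~\ref{fresh}.

Call a free step \emph{single} if its negative is not free. There are $O(\rho q)$ single steps. Since $0$ is not free, Lemma~\ref{count} shows that their number is even and their sum is zero. So if there are any, there are at least four.

Take four single steps $\sigma_1,\dots,\sigma_4$, with sum $\Sigma$. We seek a cycle $(u_1,v_1,\dots,u_8,v_8)$ such that
\begin{align*}
(u_j-u_{j+1})_{j=1}^8&=(\sigma_1,\ a,\ \sigma_2,\ b,\ \sigma_3,\ -a,\ \sigma_4,\ -b-\Sigma),\\
(v_j-v_{j+1})_{j=1}^8&=(c_1,\ c_2,\ c_3,\ c_4,\ -c_1,\ -c_2,\ -c_3,\ -c_4).
\end{align*}
The variables are $u_1,v_1,a,b,c_1,\dots,c_4$. The forms $v_j$ have distinct linear parts. So do the forms $u_j$, except that $u_{2i-1}-u_{2i}=\sigma_i$.

The lengths are represented by $v_j-u_j+1$ and $u_{j+1}-v_j+1$. Two of these have a constant sum or difference only when they share the index $j=2i-1$, and then their sum is $2-\sigma_i$. No $\sigma_i$ is small. Each length form involves both $u_1$ and $v_1$, whereas each gap form involves only one. Hence the gap forms and halved length forms are pairwise separated.

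By (\ref{uses}), the steps of the cycle are the sixteen differences displayed above, together with $\pm(u_j+v_j+3)$ and $\pm(u_{j+1}+v_j+3)$. Apart from $\sigma_1,\dots,\sigma_4$, they are distinct non-constant forms. By Lemma~\ref{fresh}, the cycle can be added, with each of these other steps belonging to an available step pair.

The steps $\sigma_1,\dots,\sigma_4$ are now used, and only $-b$ and $b+\Sigma$ can have become single. Thus the number of single steps has decreased, while the number of open gaps is still even. Repeating this $O(\rho q)$ times gives~(b).
\end{proof}

\subsection{Packing blocks}\label{pack}

By Lemma~\ref{count} and Proposition~\ref{reduce}, the numbers of available elements of the three types are in the ratio $2:2:3$. Let $V$ consist of the available elements outside $R\cup E$, with the unit $U$ either retained or removed. Make this choice so that $V$ has $k_jM$ elements of Type~$j$, where
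\begin{equation}\label{parity}
M\equiv h\pmod2 .
\end{equation}
Then $V$ differs from $Y\cup D\cup S$ in $O(\rho q)$ members, and contains no small length or step pair. Let $\mathcal H$ be the set of blocks with all their elements in~$V$. The degrees in $\mathcal H$ are equal only up to a factor $1+O(\rho)$, so we correct them by weights.

\begin{lm}\label{fraction}
The blocks in $\mathcal H$ can be given positive weights, each $O(q^{-3})$, with total exactly $1$ at every element of~$V$.
\end{lm}

\begin{proof}
The average degree is $\Delta=2|\mathcal H|/M$ for each of the three types. By Lemma~\ref{degree}, every degree is $(12\kappa+O(\rho))q^3$. Write the degree of $z$ as $(1+\varepsilon(z))\Delta$. Let $\mathcal F$ be the space of real functions on $V$ with mean zero on each type. Then $\varepsilon\in\mathcal F$ and $\|\varepsilon\|_\infty=O(\rho)$.

Put $\|f\|_1=q^{-1}\sum_z|f(z)|$, and define
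\[
(Tf)(z)=\frac1\Delta\sum_{B\in\mathcal H:\ z\in B}\ \ \sum_{z'\in B\setminus\{z\}}f(z').
\]
Since two elements lie in $O(q^2)$ blocks,
\begin{equation}\label{smooth}
\|Tf\|_\infty=O(\|f\|_1).
\end{equation}
We claim that
\begin{equation}\label{cut}
\|Tf\|_1=O(\rho)\|f\|_\infty\qquad\text{for }f\in\mathcal F .
\end{equation}

To prove this, let $|f|\le1$, and let $g$ be the sign of $Tf$. Then $q\Delta\|Tf\|_1$ is a sum over the ordered pairs $(\ell,\ell')$ of distinct forms in (\ref{block}). The term for $(\ell,\ell')$ is $\sum_{\mathbf x\in\mathcal H}g(\ell(\mathbf x))f(\ell'(\mathbf x))$. On each type, regard $f$ and $g$ as functions on $\Z_q$, vanishing at elements outside $V$. With an error of $O(\rho q^4)$, this term equals
\begin{equation}\label{product}
\sum_{\mathbf x\in\Z_q^4}g(\ell(\mathbf x))\,f(\ell'(\mathbf x))\prod_{\ell''\ne\ell,\ell'}\chi_{\ell''}(\mathbf x).
\end{equation}
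Here $\chi_{\ell''}$ is $1_{A^*}(\ell'')$ for a gap form, $1-1_{A^*}(\ell''/2)$ for a length form, and $1$ for a step form.

We replace the occurrences of $1_{A^*}$ by $1/3$, one at a time, using the standard generalized von Neumann argument (see Green and Tao, 2010). Put $F=1_{A^*}-1/3$. Each error is $q^4$ times an average of $F(\ell_0)\prod_{i=1}^{13}F_i(\ell_i)$, where $|F_i|\le1$ and the $\ell_i$ are the forms (\ref{block}) or their halves.

By the observation on minors following (\ref{block}), there are vectors $\mathbf v_1,\dots,\mathbf v_{13}$ such that translation by $\mathbf v_i$ fixes $\ell_i$ and adds $1$ to~$\ell_0$. Substitute $\mathbf x+\sum t_i\mathbf v_i$ for $\mathbf x$, and average over the~$t_i$. The factor $F_i(\ell_i)$ does not depend on~$t_i$. Thirteen applications of the Cauchy--Schwarz inequality therefore bound the $2^{13}$th power of the average by
\[
q^{-14}\sum_{t_0,\dots,t_{13}}\ \prod_{\omega\in\{0,1\}^{13}}F(t_0+\omega_1t_1+\dots+\omega_{13}t_{13}).
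\]
This is $o(1)$, by Lemma~\ref{random}.

After all the replacements, (\ref{product}) has become a constant multiple of $\sum_{\mathbf x}g(\ell(\mathbf x))f(\ell'(\mathbf x))$. This vanishes, because $(\ell,\ell')$ is uniformly distributed and $f\in\mathcal F$. So (\ref{cut}) holds.

Let $\Pi$ be the map which subtracts the mean on each type. Define $Q$ on $\mathcal F$ by $Qf=\Pi(\varepsilon f+Tf)$. From (\ref{smooth}) and (\ref{cut}),
\[
\|Qf\|_\infty=O(\rho\|f\|_\infty+\|f\|_1),\qquad\|Qf\|_1=O(\rho\|f\|_\infty).
\]
In the operator norm induced by $\|\cdot\|_\infty$, we thus have $\|Q\|=O(1)$ and $\|Q^2\|=O(\rho)$. Hence $I+Q$ has the inverse $(I-Q)(I-Q^2)^{-1}$, of norm $O(1)$. Put $\varphi=-(I+Q)^{-1}\varepsilon$, so that $\|\varphi\|_\infty=O(\rho)$.

Give the block $B$ the positive weight $\bigl(1+\sum_{z\in B}\varphi(z)\bigr)/\Delta$. The totals at the elements are given by the function
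\[
1+\varepsilon+\varphi+\varepsilon\varphi+T\varphi .
\]
Its image under $\Pi$ is $\varepsilon+\varphi+Q\varphi=0$, so it is constant on each type. By double counting, each of the three constants is $2/M$ times the sum of all the weights. This common value is $1+O(\rho)$, and we divide the weights by it.
\end{proof}

\begin{pr}\label{cover}
There are disjoint blocks whose union consists of $V$ and exactly $k_jh$ elements of each Type~$j$ in~$R$.
\end{pr}

\begin{proof}
In Lemma~\ref{fraction}, the blocks through any two elements have total weight $O(1/q)$. Combine blocks with the same elements, and apply Theorem~\ref{kahn}. This gives disjoint blocks in $\mathcal H$ covering all but $o(q)$ elements of~$V$.

Cover each remaining element $z$ of $V$ in turn by a block whose other elements are unused members of~$R$. While $O(h)$ members of $R$ have been used, Lemma~\ref{reservoir} leaves at least
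\[
\kappa\rho^{13}q^3-O(hq^2)=\bigl(\kappa\rho^{13}-O(\rho^{14})\bigr)q^3>0
\]
choices.

If $b$ blocks have now been chosen altogether, they contain $k_j(2b-M)$ elements of Type~$j$ in~$R$. Here $2b-M=o(q)$, and $2b-M\equiv h\pmod2$ by (\ref{parity}). The same estimate lets us add disjoint blocks lying wholly in $R$ until $2b-M=h$.
\end{proof}

\section{Optimality}\label{opt}

We now combine the constructions.

\begin{thm}\label{main}
For every sufficiently large even $n$, the group $\Z_{n-1}$ has an admissible starter. Consequently there is a round-robin schedule for $n$ teams which is balanced for carry-over effects.
\end{thm}

\begin{proof}
Start with the partial starter of Proposition~\ref{reduce}, and add the cycles given by the blocks of Proposition~\ref{cover}. These blocks are disjoint and consist of available elements, so the result is admissible.

The elements still available are those of $E\cup R'$, possibly together with $U$, where $R'\subseteq R$ has $k_jm$ elements of Type~$j$. By Lemma~\ref{units}, they can be partitioned into members of~$\mathcal W$. Switch the absorbers for these units. This covers every remaining position, and uses each free length and each free step once. The result is an admissible starter, and Proposition~\ref{starter} gives the schedule.
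\end{proof}

\begin{thm}
For every sufficiently large even $n$, the minimum carry-over effects value over all schedules for $n$ teams is $n(n-1)$.
\end{thm}

\begin{proof}
By (\ref{total}), every schedule satisfies
\[
\sum_{i,j}c_{ij}^2=n(n-1)+\sum_{i\ne j}(c_{ij}-1)^2 .
\]
The last sum vanishes for the schedule in Theorem~\ref{main}.
\end{proof}

\section*{References}
\begin{description}
\item Anderson, I. (1999). Balancing carry-over effects in tournaments. In \emph{Combinatorial Designs and their Applications}, Research Notes in Mathematics 403, 1--16. Chapman \& Hall/CRC.
\item Bailey, R. A., Cameron, P. J., Filipiak, K., Kunert, J. and Markiewicz, A. (2014). On optimality and construction of circular repeated-measurements designs. arXiv preprint.
\item Glock, S., K\"uhn, D., Lo, A. and Osthus, D. (2023). The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$. \emph{Mem. Amer. Math. Soc.} \textbf{284}.
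\item Green, B. and Tao, T. (2010). Linear equations in primes. \emph{Ann. of Math.} \textbf{171}, 1753--1850.
\item Guedes, A. C. B. and Ribeiro, C. C. (2011). A heuristic for minimizing weighted carry-over effects in round robin tournaments. \emph{J. Scheduling} \textbf{14}, 655--667.
\item Kahn, J. (1996). A linear programming perspective on the Frankl--R\"odl--Pippenger theorem. \emph{Random Structures Algorithms} \textbf{8}, 149--157.
\item Keedwell, A. D. (2000). Construction, properties and applications of finite neofields. \emph{Comment. Math. Univ. Carolin.} \textbf{41}, 283--297.
\item Kendall, G., Knust, S., Ribeiro, C. C. and Urrutia, S. (2010). Scheduling in sports: an annotated bibliography. \emph{Comput. Oper. Res.} \textbf{37}, 1--19.
\item Lambrechts, E., Ficker, A. M. C., Goossens, D. R. and Spieksma, F. C. R. (2018). Round-robin tournaments generated by the circle method have maximum carry-over. \emph{Math. Program.} \textbf{172}, 277--302.
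\item McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics 1989}, 148--188. Cambridge University Press.
\item Miyashiro, R. and Matsui, T. (2006). Minimizing the carry-over effects value in a round-robin tournament. In \emph{Proceedings of PATAT 2006}, 460--463.
\item Montgomery, R. (2019). Spanning trees in random graphs. \emph{Adv. Math.} \textbf{356}, 106793.
\item M\"uyesser, A. and Pokrovskiy, A. (2022). A random Hall--Paige conjecture. arXiv:2204.09666.
\item R\"odl, V., Ruci\'nski, A. and Szemer\'edi, E. (2006). A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.} \textbf{15}, 229--251.
\item Russell, K. G. (1980). Balancing carry-over effects in round robin tournaments. \emph{Biometrika} \textbf{67}, 127--131.
\end{description}

\end{document}
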